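\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Spin}{\mathsf{JSpin}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}

\title{Jordan schemes with a prescribed adjacency algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muzychuk, Reichard and Klin showed that the least rank of a proper symmetric Jordan scheme is five, determined the adjacency algebra in this rank, and asked which simple Jordan algebras can occur in general. We prove that, for every special formally real Jordan algebra $\cS$ which is not associative, $\R^3\oplus\cS$ is the adjacency algebra of infinitely many proper symmetric Jordan schemes. If $\cS$ is simple, then the least rank in which it occurs is $\dim\cS+2$ or $\dim\cS+3$. The first value is attained for all spin factors and all algebras of real symmetric matrices.
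\end{abstract}

\section{Introduction}

A Jordan scheme is defined like an association scheme, except that the span of its adjacency matrices has to be closed under the Jordan product instead of the ordinary one. The idea is due to Shah \cite{S59} and was revived by Bailey \cite{B04} and Cameron \cite{C03}. Cameron asked for \emph{proper} examples, that is, for Jordan schemes not obtained by symmetrizing a coherent configuration. Such examples were found by Muzychuk, Reichard and Klin \cite{KMR,MRK}. They also proved \cite[Theorem 3.1]{MRK} that a proper symmetric Jordan configuration has rank at least five, and that in rank five its adjacency algebra is $\R\oplus\R\oplus\Sym_2(\R)$. After the proof they raised the question of which special simple algebras from the Jordan--von Neumann--Wigner list occur as components.

The closest subsequent work is that of Hanaki and Yoshikawa \cite{HY}. They found two proper schemes, of ranks $13$ and $25$, with algebras $\R^8\oplus\Spin_4$ and $\R^{16}\oplus\Spin_8$, where $\Spin_n$ is the spin factor of dimension $n+1$. Thin Jordan schemes were classified in \cite{MPW}, and their algebras were computed in \cite{OY}. New proper schemes of rank five were constructed by Suda \cite{Su}.

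In this paper we answer the above question in a strong form: apart from three one-dimensional summands, the whole adjacency algebra can be prescribed.

\begin{theorem}\label{main}
Let $\cJ$ be a formally real Jordan algebra with at least three one-dimensional simple components. The following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\cJ$ is special and not associative;
\item[{\rm (b)}] $\cJ$ is isomorphic to the adjacency algebra of a proper symmetric Jordan scheme;
\item[{\rm (c)}] there are proper symmetric Jordan schemes of arbitrarily large order with adjacency algebra isomorphic to $\cJ$.
\end{enumerate}
\end{theorem}

The second result extends the rank five theorem, which is the case $\cS=\Sym_2(\R)$, to arbitrary simple components.

\begin{theorem}\label{rank}
Let $\cS$ be a simple special formally real Jordan algebra, $\dim\cS>1$. Denote by $r(\cS)$ the least rank of a proper symmetric Jordan configuration whose adjacency algebra has a component isomorphic to $\cS$. Then
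\[
\dim\cS+2\le r(\cS)\le\dim\cS+3 .
\]
Such a configuration of rank $\dim\cS+2$ is homogeneous and has adjacency algebra $\R\oplus\R\oplus\cS$. If $\cS$ is $\Sym_n(\R)$ or $\Spin_n$, $n\ge2$, then there are infinitely many of them.
\end{theorem}

For example, $r(\Spin_4)=7$ and $r(\Spin_8)=11$. The number three in Theorem~\ref{main} cannot be replaced by one (Theorem~\ref{lower}). We do not know whether it can be replaced by two. In particular, for complex and quaternionic Hermitian matrices of order at least three we do not decide between the two values of $r(\cS)$.

Section~\ref{sec:lower} contains the lower bound. In Section~\ref{sec:glue} we show how to build a Jordan scheme from a suitable family of representations of a Jordan algebra and a decomposition of a complete graph. In Section~\ref{sec:main} such a family is produced for an arbitrary special algebra, which gives Theorem~\ref{main}. The schemes attaining the lower bound are constructed in Section~\ref{sec:sharp}. A statement about finite fields is proved in the Appendix.

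\subsection{Notation and definitions}

The Jordan product of matrices is $A\star B=\frac12(AB+BA)$, and $A\circ B$ is the entrywise product. The identity and all-one matrices are $I$ and $J$.

A \emph{symmetric Jordan configuration} $\XX$ on a finite set $\Omega$ is a partition of $\Omega^2$ into symmetric \emph{basic relations} such that the real span $\cJ$ of their adjacency matrices contains $I$ and is closed under $\star$. We call $\cJ$ the \emph{adjacency algebra}, $\dim\cJ$ the \emph{rank} and $|\Omega|$ the \emph{order} of $\XX$. The basic relations contained in the diagonal divide $\Omega$ into \emph{fibers}. If there is only one fiber, then $\XX$ is \emph{homogeneous}, or a \emph{symmetric Jordan scheme}. A \emph{coherent algebra} is a space of matrices which contains $I,J$ and is closed under transposition, $\circ$ and the ordinary product. The configuration $\XX$ is \emph{proper} if $\cJ$ is not the set of all symmetric matrices of a coherent algebra.

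We shall use the following test \cite[Lemma 4.1]{Su}:
\begin{equation}\label{test}
\text{if $A,B\in\cJ$, $C=AB-BA$ and $C\circ C\notin\cJ$, then $\XX$ is proper.}
\end{equation}
Indeed, $C\circ C$ is symmetric and lies in every coherent algebra containing $\cJ$.

All algebras are finite-dimensional. By the Jordan--von Neumann--Wigner theorem (see \cite{FK}), a formally real Jordan algebra is a direct sum of simple ideals, called its \emph{components}. Each of them is $\R$, a spin factor $\Spin_n$ with $n\ge2$, an algebra of Hermitian matrices $H_n(\mathbb{D})$ with $n\ge3$ and $\mathbb{D}=\R,\C,\mathbb{H}$, or $H_3(\mathbb{O})$. The algebra is special if and only if the last case does not occur. It is associative if and only if all components are $\R$. Here $\Spin_n$ has a basis $1,B_1,\dots,B_n$ with $B_i\star B_i=1$ and $B_i\star B_j=0$ for $i\neq j$. We write $\Sym_n(\R)$ for $H_n(\R)$. Note that $\Sym_2(\R)\cong\Spin_2$.

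For a finite field $F$ of characteristic $p$ we put $\psi_F(x)=\exp(2\pi\sqrt{-1}\,\Tr_{F/\F_p}(x)/p)$. The subscript is omitted for the field denoted by $F$.

\subsection{Graph decompositions and cyclotomy}

We need two classical results.

\begin{theorem}[Wilson \cite{W76}]\label{wilson}
Let $\Gamma$ be a regular graph of valency $\Delta>0$ on a set $Y$. If $v$ is sufficiently large, $\Delta$ divides $v-1$ and $|Y|\Delta$ divides $v(v-1)$, then the edges of the complete graph on $v$ vertices can be partitioned into copies of $\Gamma$.
\end{theorem}

\begin{theorem}[Baumert, Mills and Ward \cite{BMW}]\label{bmw}
Let $E$ be a finite field of characteristic $p$ and let $C\le E^\times$ have index $e\ge3$, where $e$ divides $p^j+1$ for some $j$. Then the $e$ sums of $\psi_E$ over the cosets of $C$ are rational, and all but one of them are equal.
\end{theorem}

The second theorem will be applied in the following form.

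\begin{prop}\label{few}
Under the assumptions of Theorem~\ref{bmw}, let $g$ be a map from $E^\times$ to a real vector space $V$ which is constant on the cosets of $C$. Then the map $x\mapsto\sum_{\xi\in E^\times}g(\xi)\psi_E(\xi x)$, $x\in E^\times$, takes its values in $V$, and it takes no more values than $g$ does.
\end{prop}
\begin{proof}
Let $zC$ be the exceptional coset, $\theta'$ the sum over it and $\theta$ the sum over any other coset. The value at $x$ is $\theta|C|^{-1}\sum_\xi g(\xi)+(\theta'-\theta)g(z/x)$.
\end{proof}

\section{Symmetric Jordan configurations with a given component}\label{sec:lower}

\begin{theorem}\label{lower}
Let $\XX$ be a symmetric Jordan configuration which is homogeneous or proper, and let $\cS$ be a component of its adjacency algebra $\cJ$ with $\dim\cS>1$. Then $\dim\cJ\ge\dim\cS+2$. If equality holds, then $\XX$ is homogeneous and $\cJ\cong\R\oplus\R\oplus\cS$.
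\end{theorem}
\begin{proof}
Let $\Omega_1,\dots,\Omega_f$ be the fibers and $V$ the span of their characteristic vectors. By \cite[Proposition 2.1]{MRK}, each basic relation is contained in one of the sets $(\Omega_a\times\Omega_b)\cup(\Omega_b\times\Omega_a)$, and its valency is constant on every fiber. Hence $V$ is $\cJ$-invariant, and $\cJ$ contains all symmetric matrices vanishing on $V^\perp$. Therefore $\cJ=\cJ_0\oplus\cJ_1$, where $\cJ_0\cong\Sym_f(\R)$ vanishes on $V^\perp$ and $\cJ_1$ vanishes on $V$.

\medskip\noindent{\bf Case 1:} $f\ge2$, so that $\XX$ is proper. Suppose that $\cJ_1$ is associative. Then it is spanned by mutually orthogonal projections $P_i$. The $\cJ_1$-part of the identity matrix of a fiber is a sum of some of the $P_i$, so each $P_i$ is supported on a single set $\Omega_a^2$. Consequently, two distinct fibers are joined by only one basic relation. Now $\cJ_1$ and the adjacency matrices of the relations $\Omega_a\times\Omega_b$ span a coherent algebra whose symmetric part is $\cJ$, a contradiction. Thus $\cJ$ has two components of dimension at least three, and $\dim\cJ\ge\dim\cS+3$.

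\medskip\noindent{\bf Case 2:} $f=1$. Here $\cJ_0\cong\R$, and it suffices to exclude $\cJ_1=\cS$. Assume this equality. There is a number $n<\dim\cS$ such that every element of $\cS$ is a linear combination of $n$ orthogonal primitive idempotents whose sum is the unit of $\cS$. All primitive idempotents of $\cS$ have the same matrix trace $m$, because the associative symmetric bilinear forms on $\cS$, among them $\mathrm{tr}(AB)$, are proportional (see \cite[Chapter III]{FK} for these facts). In particular, $|\Omega|-1=mn$.

The adjacency matrix of a non-diagonal basic relation of valency $k$ has trace zero. Hence $k+m(\theta_1+\dots+\theta_n)=0$, where the $\theta_i$ are eigenvalues of this matrix. So the rational number $k/m$ is an algebraic integer, and $k\ge m$. There are $\dim\cS$ such relations, whence $|\Omega|-1\ge m\dim\cS>mn$, a contradiction.
\end{proof}

\noindent{\bf Remark.} Case 2 adapts a divisibility argument known for association schemes with equal multiplicities, cf.\ \cite{HU,MP}.

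\section{A construction of Jordan schemes based on graph decompositions}\label{sec:glue}

The construction of this section follows the pattern of Wallis and Fon-Der-Flaass \cite{Wa,FDF}, which was used in \cite[Section 4]{MRK}, and of Muzychuk's version of it for linear spaces \cite{M07}. The point set is a union of vector spaces, and any two of them are joined through a small common quotient.

Let $\cS$ be a formally real Jordan algebra, $\cS^*$ its dual space and $F$ a finite field. A \emph{system} over $F$ on a finite set $Y$ is a family $R=(R_\xi)_{\xi\in F^\times}$ of injective unital Jordan homomorphisms from $\cS$ to the complex Hermitian $Y\times Y$ matrices. Its \emph{entry} $R_{xy}$ is the function $F^\times\to\cS^*\otimes\C$ which sends $\xi$ to the functional $s\mapsto R_\xi(s)_{xy}$.

Fix linearly independent $\beta_1,\dots,\beta_d\in\cS^*$ and positive integers $n_1,\dots,n_d$ with sum $Q+1$. Let $W$ be an additive subgroup of $F$ of order $Q^2$ which is the union of $Q+1$ subgroups of order $Q$, called \emph{lines}, any two of which meet in $0$. Color the lines so that $n_c$ of them get color $c$, and let $b\in F$. The function on $F^\times$ which equals $\psi(b\xi)\beta_c$ on the lines of color $c$ and vanishes outside $W$ will be called a \emph{spread function} of \emph{type} $(\beta_c,n_c)_{1\le c\le d}$.

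A non-trivial character of $W$ is trivial on at most one line, since two lines generate $W$. As $(Q+1)(Q-1)=|W|-1$, it is trivial on exactly one. For the character $\xi\mapsto\psi(\xi x)$ denote this line by $L(x)$. Every line arises in this way. For arbitrary vectors $\gamma_L$ with sum $\gamma$ we obtain the formula familiar from partial spread difference sets \cite{D}:
\begin{equation}\label{spread}
\sum_L\gamma_L\sum_{\xi\in L\setminus\{0\}}\psi(\xi x)=
\begin{cases}(Q-1)\gamma&\text{if }\psi(xW)=\{1\},\\
Q\gamma_{L(x)}-\gamma&\text{otherwise.}\end{cases}
\end{equation}

We say that a system is \emph{reduced} if
\begin{enumerate}
\item[(R1)] it has non-zero off-diagonal entries, and all of them are spread functions of the same type $(\beta_c,n_c)_{1\le c\le d}$;
\item[(R2)] there are a function $h:F^\times\to\cS^*$ and elements $a_x\in F^\times$ such that $R_{xx}(\xi)=h(a_x\xi)$ for all $x\in Y$, $\xi\in F^\times$.
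\end{enumerate}
The non-zero off-diagonal entries define a graph $\Gamma$ on $Y$.

\begin{prop}\label{regular}
The graph of a reduced system is regular.
\end{prop}
\begin{proof}
Choose $s\in\cS$ with $\beta_1(s)\ne0$. The $(x,x)$-entry of the equality $R_\xi(s)^2=R_\xi(s^2)$ gives
\[
\sum_{y\ne x}\sum_\xi|R_\xi(s)_{xy}|^2=\sum_\xi\bigl(h(\xi)(s^2)-h(\xi)(s)^2\bigr).
\]
The right side does not depend on $x$. Every neighbor $y$ of $x$ contributes the same positive number $(Q-1)\sum_cn_c\beta_c(s)^2$ to the left side.
\end{proof}

\begin{theorem}\label{glue}
Let $R$ be a reduced system whose graph $\Gamma$ has valency $\Delta$, and let $t=\dim\cS-d$. Let $E$ be a finite extension of $F$, $U\subseteq E^\times$ a union of $N\ge1$ cosets of $F^\times$, and $\tilde h:U\to\cS^*$ a function. Put $k=2$ if $U=E^\times$ and $k=3$ otherwise. Assume that
\begin{enumerate}
\item[{\rm (a)}] each of the $N$ cosets has a representative $z$ with $\tilde h(z\xi)=h(\xi)$ for all $\xi\in F^\times$;
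\item[{\rm (b)}] the function $x\mapsto\sum_{\xi\in U}\tilde h(\xi)\psi_E(\xi x)$ takes at most $t+k-2$ values on $E^\times$, all of them in $\cS^*$;
\item[{\rm (c)}] the complete graph on $v=1+\Delta N$ vertices is decomposed into copies of $\Gamma$.
\end{enumerate}
Then there is a symmetric Jordan scheme of order $v|E|$ with adjacency algebra isomorphic to $\R^k\oplus\cS$.
\end{theorem}
\begin{proof}
Put $\Omega=\{1,\dots,v\}\times E$ and call the sets $\{\alpha\}\times E$ \emph{blocks}. For $\xi\in E$ let $\mathbf e_{\alpha,\xi}$ be the vector which equals $|E|^{-1/2}\psi_E(\xi u)$ at $(\alpha,u)$ and vanishes on the other blocks. These vectors form an orthonormal basis of $\C^\Omega$.

Identify every copy $\Gamma'$ of the decomposition with $\Gamma$. Each vertex $\alpha$ lies in exactly $N$ copies. Choose any bijection between these copies and the cosets in $U$. If $\alpha$ plays the role of $x\in Y$ in $\Gamma'$, and $z$ is the representative from (a) of the coset assigned to $\Gamma'$ at $\alpha$, put $z(\alpha,\Gamma')=za_x$.

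For a copy $\Gamma'$ and $\xi\in F^\times$, the vectors $\mathbf e_{\alpha,z(\alpha,\Gamma')\xi}$, $\alpha\in\Gamma'$, are indexed by $Y$. Let $\rho(s)$ act on their span by the matrix $R_\xi(s)$. Each $\mathbf e_{\alpha,\xi}$ with $\xi\in U$ is used exactly once. Let $\rho(s)$ annihilate the remaining basis vectors. Then $\rho$ is an injective Jordan homomorphism from $\cS$ to the Hermitian $\Omega\times\Omega$ matrices. We compute its entries, regarded as functionals on $\cS$.

Since $R_{xx}(\xi)=h(a_x\xi)=\tilde h(za_x\xi)$, the entries inside a block are
\begin{equation}\label{inside}
\rho_{(\alpha,u),(\alpha,u')}=\frac1{|E|}\sum_{\xi\in U}\tilde h(\xi)\psi_E(\xi(u-u')).
\end{equation}
For $\alpha\ne\alpha'$ let $\Gamma'$ be the unique copy having the edge $\alpha\alpha'$, and let $xy$ be the corresponding edge of $\Gamma$. Then
\begin{equation}\label{between}
\rho_{(\alpha,u),(\alpha',u')}=\frac1{|E|}\sum_{\xi\in F^\times}R_{xy}(\xi)\,
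\psi\Bigl(\xi\,\Tr_{E/F}\bigl(z(\alpha,\Gamma')u-z(\alpha',\Gamma')u'\bigr)\Bigr).
\end{equation}
By \eqref{spread}, the last sum is one of the $d+1$ functionals
\[
(Q-1)\beta,\quad Q\beta_1-\beta,\ \dots,\ Q\beta_d-\beta,\qquad\text{where }\beta=\sum_cn_c\beta_c .
\]
In particular, all the matrices $\rho(s)$ are real and symmetric.

Let $P$ be the orthogonal projection onto the vectors which are constant on the blocks, and let $\cJ$ be the span of $\rho(\cS)$, $I$, $P$ and $J$. The projections
\[
J/|\Omega|,\qquad P-J/|\Omega|,\qquad I-P-\rho(1),\qquad\rho(1)
\]
are mutually orthogonal. Only the third one can vanish, and it does so exactly when $U=E^\times$. Hence $\cJ$ is a Jordan algebra isomorphic to $\R^k\oplus\cS$.

Divide $\Omega^2$ into the diagonal, the other pairs inside the blocks, and the pairs between the blocks. Subdivide the last two sets according to the values of \eqref{inside} and \eqref{between}. Every matrix of $\cJ$ is constant on each class, and the number of classes is at most
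\[
1+(t+k-2)+(d+1)=\dim\cJ .
\]
Therefore $\cJ$ is the span of the adjacency matrices of the classes, and the classes form a symmetric Jordan scheme.
\end{proof}

The next statement lets us read properness from a single entry of the system.

\begin{prop}\label{proper}
Let $s,s'\in\cS$, where all the matrices $R_\xi(s)$ are diagonal. Let $xy$ be an edge of $\Gamma$, and let $b$ and the lines $L$ be those of the spread function $R_{xy}$. Suppose that
\[
\bigl(R_\xi(s)_{xx}-R_\xi(s)_{yy}\bigr)R_\xi(s')_{xy}=\gamma_L\psi(b\xi)\qquad(\xi\in L\setminus\{0\})
\]
with real numbers $\gamma_L$ whose sum $\gamma$ is not zero, and that $\gamma_L=-\gamma_{L'}\ne0$ for two lines $L,L'$ of the same color. Then the scheme of Theorem~\ref{glue} is proper.
\end{prop}
\begin{proof}
The commutator of $R_\xi(s)$ and $R_\xi(s')$ is supported on the edges of $\Gamma$, and the displayed expression is its $(x,y)$-entry. Take two blocks corresponding to the edge $xy$ in some copy of $\Gamma$. Between them the entries of $C=\rho(s)\rho(s')-\rho(s')\rho(s)$ are given by \eqref{between}, with this expression in place of $R_{xy}(\xi)$. By \eqref{spread}, the matrix $|E|C$ takes both values $Q\gamma_L-\gamma$ and $-Q\gamma_L-\gamma$ on one basic relation. Their squares differ, so \eqref{test} applies.
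\end{proof}

\section{Jordan schemes with a prescribed adjacency algebra}\label{sec:main}

This section is devoted to Theorem~\ref{main}. We first write down a system whose off-diagonal entries are signed sums of many spread functions. A change of basis then separates the summands and removes the signs. The starting point is a convenient matrix form of the algebra.

\begin{prop}\label{basis}
A special formally real Jordan algebra which is not associative is isomorphic to a subalgebra of some $\Sym_m(\R)$ having a basis $D_1,\dots,D_t,B_1,\dots,B_d$ with the following properties:
\begin{enumerate}
\item[{\rm (a)}] the basis consists of $\{0,\pm1\}$-matrices with pairwise disjoint supports;
\item[{\rm (b)}] $D_1+\dots+D_t=I$;
\item[{\rm (c)}] $B_1=D_1B_1D_2+D_2B_1D_1$.
\end{enumerate}
\end{prop}
\begin{proof}
We treat the components separately and take a block diagonal sum, listing a non-associative component first. For $\R$ take the basis $\{1\}$.

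In $H_n(\mathbb{D})$ take the matrices $E_{aa}$ and $uE_{ab}+\bar uE_{ba}$, $a<b$, where the $E_{ab}$ are matrix units and $u$ runs over the standard basis of $\mathbb{D}$. Replace every entry by the real matrix of left multiplication by it. The elements $u$ become signed permutation matrices with disjoint supports, and conjugation becomes transposition.

For $\Spin_n$ let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The matrices $Z^{\otimes(n-1)}$ and $B_c=Z^{\otimes(c-1)}\otimes X\otimes I_2^{\otimes(n-1-c)}$, $1\le c<n$, are $n$ pairwise anticommuting involutions. Take these $B_c$ and $D_1,D_2=\frac12(I\pm Z^{\otimes(n-1)})$.
\end{proof}

\subsection{Splitting the entries of a system}

The following statement is the main step. Its proof corrects an unwanted phase repeatedly, lowering its degree each time. This idea is borrowed from teleportation protocols in quantum computation, see \cite{GC} and \cite[Appendix B]{Sp}, but no result from that area is used. We write $1_X$ for the characteristic function of a set $X$.

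\begin{prop}\label{split}
Let $F$ be a field of order $q$ and odd characteristic $p$, and let $Y$ be a finite linearly ordered set. For all $x<y$ in $Y$ let $\cP_{xy}$ be a partition of $F^\times$ into $\F_p^\times$-invariant sets, and let $\varepsilon_{xy}:\cP_{xy}\to\{\pm1\}$. Then there are a finite set $M$, a number $\lambda>0$ and unitary $M\times M$ matrices $G_x(\xi)$, $x\in Y$, $\xi\in F^\times$, with the following property. For $x<y$, every entry of $G_x(\xi)G_y(\xi)^*$, as a function of $\xi$, is either zero or has the form
\[
\lambda\,\varepsilon_{xy}(X)\,\psi(b\xi)\,1_X(\xi),\qquad b\in F,\ X\in\cP_{xy}.
\]
\end{prop}
\begin{proof}
In the first two steps the matrices depend on an additional variable $\eta\in F$. The letters $b,b'$ denote elements of $F$ which may vary from entry to entry but depend neither on $\xi$ nor on $\eta$.

\medskip\noindent{\bf Step 1: a refinement operation.}
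Suppose that unitary $M\times M$ matrices $G_x$ are given. Order $Z=Y\times M$ so that $(x,\mu)<(y,\nu)$ whenever $x<y$. For $x<y$, the $(\mu,\nu)$-entry of $G_xG_y^*$ corresponds to the two-element subset $\{(x,\mu),(y,\nu)\}$ of $Z$. For every two-element subset $e\subseteq Z$ choose a function $P_e=P_e'+\eta P_e''$, where $P'_e,P''_e:F^2\to F$. Consider the unitary matrices
\[
\Phi=\bigl(q^{-1}\psi(\xi\,u\cdot m)\bigr)_{u,m\in F^2},\qquad
\Lambda_e=\mathrm{diag}\bigl(\psi(\xi P_e(m))\bigr)_{m\in F^2}.
\]
For $z\in Z$ put $H_z=\bigotimes_eH_{z,e}$, where
\[
H_{z,e}=\begin{cases}\Phi\Lambda_e&\text{if }z=\min e,\\ \Phi&\text{if }z=\max e,\\ I&\text{if }z\notin e.\end{cases}
\]
Replace $G_x$ by the unitary matrix $\bigl(\bigoplus_{\mu\in M}H_{(x,\mu)}\bigr)(G_x\otimes I)$. Then the entry $f$ of $G_xG_y^*$ corresponding to $e=\{z<z'\}$ is replaced by the block $fH_zH_{z'}^*$.

An entry of $H_zH_{z'}^*$ is a product with one factor for each two-element subset $e'$. If $e'\cap e=\emptyset$, the factor is the constant $0$ or $1$. For each of the $2(|Z|-2)$ subsets meeting $e$ in one point, the factor has the form $q^{-1}\psi(\xi(b+\eta b'))$. For $e'=e$ it is an entry of $\Phi\Lambda_e\Phi^*$, namely
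\[
S_e(w)=q^{-2}\sum_{m\in F^2}\psi\bigl(\xi(P_e(m)+w\cdot m)\bigr)\qquad\text{for some }w\in F^2 .
\]
Thus every new entry arising from $f$ is zero or equals
\begin{equation}\label{refine}
q^{-2(|Z|-2)}\,\psi\bigl(\xi(b+\eta b')\bigr)\,S_e(w)\,f .
\end{equation}
Note that $P_e$ can be chosen separately for each entry $f$.

\medskip\noindent{\bf Step 2: producing a prescribed phase.}
Put $\hat\xi=\xi^{1/p}/\xi$. Since the trace is invariant under the Frobenius map,
\begin{equation}\label{frob}
\psi(\xi a^p)=\psi(\xi\hat\xi a)\qquad(a\in F).
\end{equation}
The fibers of the map $\xi\mapsto\hat\xi$ are the cosets of $\F_p^\times$. Hence there are functions $\pi_{xy}:F\to F$ such that the non-empty fibers of $\xi\mapsto\pi_{xy}(\hat\xi)$ are the parts of $\cP_{xy}$.

We claim that for $r=q-1,q-2,\dots,0$ there are unitary matrices $G_x(\xi,\eta)$ and a number $\lambda>0$ such that, for $x<y$, each entry of $G_xG_y^*$ is zero or equals
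\begin{equation}\label{phase}
\lambda\,\psi\Bigl(\xi\bigl(b+\eta\,\pi_{xy}(\hat\xi)+\eta\,g(\hat\xi)\bigr)\Bigr),
\end{equation}
where $g\in F[T]$ is a polynomial of degree at most $r$ depending on the entry. For $r=q-1$ take the $1\times1$ matrices $G_x=1$ and let $g$ represent the function $-\pi_{xy}$.

To pass from $r$ to $r-1$, apply Step 1, choosing for the entry \eqref{phase} the function
\[
P_e(m_1,m_2)=m_1^p-m_1m_2-\eta\,g(m_2).
\]
For all remaining $e$ put $P_e=0$. By \eqref{frob}, the sum over $m_1$ in $S_e(w)$ is $\sum_{m_1}\psi(\xi m_1(\hat\xi-m_2+w_1))$. It equals $q$ if $m_2=\hat\xi+w_1$ and vanishes otherwise. Using \eqref{frob} once more we get
\[
S_e(w)=q^{-1}\psi\Bigl(\xi\bigl(w_2^p+w_1w_2-\eta\,g(\hat\xi+w_1)\bigr)\Bigr).
\]
By \eqref{refine}, the new non-zero entries have the form \eqref{phase} with a new common $\lambda$, and with $g(T)$ replaced by $g(T)-g(T+w_1)+b'$. This polynomial has degree at most $r-1$, which proves the claim.

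\medskip\noindent{\bf Step 3: eliminating $\eta$.}
Take the matrices for $r=0$, so that every $g$ is a constant. Let $\Phi_1=(q^{-1/2}\psi(\xi u\eta))_{u,\eta\in F}$ and put
\[
G_x(\xi)=(\Phi_1\otimes I)\bigoplus_{\eta\in F}G_x(\xi,\eta).
\]
The entries of $G_x(\xi)G_y(\xi)^*$ arising from \eqref{phase} are
\[
\lambda\,\psi(b\xi)\,\frac1q\sum_{\eta\in F}\psi\bigl(\xi\eta(\pi_{xy}(\hat\xi)+g+u-u')\bigr),\qquad u,u'\in F .
\]
Each of them is zero or equals $\lambda\psi(b\xi)1_X(\xi)$ with $X\in\cP_{xy}$.

\medskip\noindent{\bf Step 4: the signs.}
Apply Step 1 again, this time without the variable $\eta$. For an entry supported on $X$, let $P_e(m)=m_1m_2$ if $\varepsilon_{xy}(X)=1$, and let $P_e$ be the norm form of the quadratic extension of $F$ if $\varepsilon_{xy}(X)=-1$. For the remaining $e$ put $P_e=0$. In the first case $\sum_m\psi(\xi P_e(m))=q$. In the second case this sum is $1+(q+1)\sum_{a\ne0}\psi(\xi a)=-q$. Both quadratic forms are non-degenerate, so completing the square gives $S_e(w)=\varepsilon_{xy}(X)q^{-1}\psi(b\xi)$. Now \eqref{refine} has the required form.
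\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Clearly (c) implies (b). An adjacency algebra is special. If it is associative, then it is closed under the ordinary product \cite[Proposition 6.1]{MRK}, and the scheme is not proper. So (b) implies (a).

Assume (a) and write $\cJ=\R^3\oplus\cS$. Realize $\cS$ in $\Sym_m(\R)$ as in Proposition~\ref{basis}, and let $\delta_1,\dots,\delta_t,\beta_1,\dots,\beta_d$ be the dual basis of $\cS^*$.

\medskip\noindent{\bf A first system.}
Let $\mathsf G$ be the group of signed permutation matrices of order $m$, and $K=m|\mathsf G|$. Put $\sigma(s)=\bigoplus_{g\in\mathsf G}gsg^\top$ and number the rows and columns of this block diagonal matrix consecutively by $\Z_K$. As functionals, its entries satisfy
\[
\sigma_{ii}=\delta_{\tau(i)},\qquad\sigma_{ij}\in\{0,\pm\beta_1,\dots,\pm\beta_d\}\quad(i\ne j),
\]
where $\tau:\Z_K\to\{1,\dots,t\}$ is some function.

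The number $\kappa_c>0$ of elements $g$ for which $gB_cg^\top$ has a given sign in a given off-diagonal position depends neither on the sign nor on the position. Hence for each non-zero $e\in\Z_K$ there is an integer $\mu_e\ge0$ such that each of $\beta_c$ and $-\beta_c$ occurs exactly $\mu_e\kappa_c$ times in the sequence $(\sigma_{i,i+e})_{i\in\Z_K}$. Here $\mu_1=m-1>0$. By Proposition~\ref{basis}(c), $\sigma_{i,i+e}=\beta_1$ implies $\{\tau(i),\tau(i+e)\}=\{1,2\}$. Multiplying $g$ by a transposition, we see that both orders of $1$ and $2$ are equally frequent. In particular, $\kappa:=\sum_c\kappa_c\ge2$.

By Dirichlet's theorem there is a prime $p\equiv-1\pmod{2\kappa K}$. Put $n_c=\kappa_c(p+1)/\kappa$. Then $\sum_cn_c=p+1$ and $n_1\ge3$. Choose a field $F$ of order $q=p^{2f}\equiv1\pmod{K(p^2-1)}$. The subgroup $C\le F^\times$ of index $K(p+1)$ contains $\F_p^\times$. We take $q$ so large that Proposition~\ref{planes} (see the Appendix) applies to $C$. Fix an epimorphism $\iota:F^\times\to\Z_K$ and define a system on $\Z_K$ by
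\[
R^0_\xi(s)_{xy}=\sigma(s)_{x+\iota(\xi),\,y+\iota(\xi)} .
\]
It satisfies (R2) with $h(\xi)=\delta_{\tau(\iota(\xi))}$.

\medskip\noindent{\bf A reduced system.}
Order $\Z_K$ as $0<1<\dots<K-1$ and let $x<y$. Every fiber of $\iota$ consists of $p+1$ cosets of $C$. So the entry $R^0_{xy}$ is constant on the cosets of $C$, and it takes each of the values $\pm\beta_c$ on exactly $\mu_{y-x}\kappa_c(p+1)=\mu_{y-x}\kappa n_c$ cosets. Therefore the cosets on which it does not vanish can be divided into \emph{packets} of size $p+1$, where each packet has a sign $\varepsilon$ and contains $n_c$ cosets with the value $\varepsilon\beta_c$ for every $c$.

For $(x,y)=(0,1)$, the pair $(R^0_{00},R^0_{11})$ equals $(\delta_1,\delta_2)$ on half of the cosets with the value $\beta_1$ and $(\delta_2,\delta_1)$ on the other half. Each half has at least $n_1$ members. So we can arrange that one \emph{distinguished} packet of sign $+1$ contains exactly one coset from the first half and $n_1-1$ cosets from the second.

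By Proposition~\ref{planes}, the union of the cosets of a packet splits into sets $W\setminus\{0\}$, where $W$ is a two-dimensional $\F_p$-subspace with one line in each of these cosets. Let $\cP_{xy}$ consist of all these sets, taken with the signs of their packets, and of the zero set of $R^0_{xy}$, if it is non-empty, with the sign $+1$. Take $M$, $\lambda$ and $G_x(\xi)$ from Proposition~\ref{split} and define the block matrices
\[
R_\xi(s)=\bigl(R^0_\xi(s)_{xy}\,G_x(\xi)G_y(\xi)^*\bigr)_{x,y\in\Z_K}.
\]
The map $R_\xi$ is unitarily equivalent to $R^0_\xi\otimes I$, so $R$ is a system on $Y=\Z_K\times M$. Its diagonal blocks are $R^0_{xx}I$. All its other non-zero entries are spread functions of type $(\lambda\beta_c,n_c)_c$ with $Q=p$. Moreover, each of the sets $W\setminus\{0\}$ in $\cP_{xy}$ is the support of an entry of the $(x,y)$-block, because $G_x(\xi)G_y(\xi)^*$ is never zero. Thus $R$ is reduced, with the same function $h$.

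Consider an entry coming from the distinguished packet, and take $s=D_1$, $s'=B_1$. The numbers $\gamma_L$ of Proposition~\ref{proper} are $\lambda$ on one line of color $1$, $-\lambda$ on the other $n_1-1$ lines of this color, and $0$ on the remaining lines. Since $n_1\ge3$, every scheme obtained from $R$ by Theorem~\ref{glue} is proper.

\medskip\noindent{\bf The choice of $E$ and $U$.}
Let $j>\max(p+1,f)$ be a prime so large that $K'=(p^j+1)/(p+1)$ exceeds $|Y|$, and let $E$ be the extension of $F$ of degree $j$. We have $K'\equiv j\pmod{p+1}$ and $K'\equiv1\pmod{p-1}$, so $K'$ is coprime to $p^2-1$. Also, $K'$ divides $p^{2j}-1$, and $\gcd(p^{2j}-1,q-1)=p^2-1$. Hence $K'$ divides $|E^\times|$ and is coprime to $q-1$. Consequently there is an epimorphism $E^\times\to\Z_{K'}$, and it is trivial on $F^\times$. Let $U$ be the preimage of a subset of size $|Y|$. Then $U\ne E^\times$, and $U$ is a union of
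\[
N=|Y|\cdot\frac{q^j-1}{(q-1)K'}
\]
cosets of $F^\times$, the last fraction being an integer.

The homomorphism $\tilde\iota(\xi)=j^{-1}\iota(\Nm_{E/F}\,\xi)$ from $E^\times$ to $\Z_K$ extends $\iota$. Put $\tilde h(\xi)=\delta_{\tau(\tilde\iota(\xi))}$ for $\xi\in U$. We check the assumptions of Theorem~\ref{glue}.

Every coset of $F^\times$ meets $\ker\tilde\iota$, which gives (a). Extend $\tilde h$ by zero to $E^\times$. The resulting function has at most $t+1$ values and is constant on the cosets of the subgroup of index $KK'$. This index divides $p^j+1$, so (b) follows from Proposition~\ref{few}. Finally, $v-1=\Delta N$ is divisible by $|Y|\Delta$ and tends to infinity with $j$. By Theorem~\ref{wilson}, (c) holds for all large $j$.

For every sufficiently large prime $j$ we thus get a proper symmetric Jordan scheme of order $vq^j$ with adjacency algebra $\R^3\oplus\cS$. \hfill$\square$

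\medskip\noindent{\bf Remark.} The third summand $\R$ comes from the characters outside $U$. They are left out only in order to satisfy the divisibility conditions of Theorem~\ref{wilson}.

\section{Jordan schemes of the least possible rank}\label{sec:sharp}

For two series of simple algebras a reduced system can be written down directly, and one can take $U=E^\times$. Together with Theorems~\ref{main} and~\ref{lower}, the following statement proves Theorem~\ref{rank}.

\begin{theorem}\label{sharp}
If $\cS$ is $\Sym_n(\R)$ or $\Spin_n$, $n\ge2$, then there are proper symmetric Jordan schemes of arbitrarily large order with adjacency algebra $\R\oplus\R\oplus\cS$.
\end{theorem}

\subsection{Real symmetric matrices}

As $\Sym_2(\R)$ is a spin factor, we assume that $n\ge3$. We use the basis formed by the $t=n$ matrices $E_{aa}$ and the $d=\binom n2$ matrices $E_{ab}+E_{ba}$. Its dual basis is denoted by $\delta_a,\beta_c$, as before.

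Choose a prime $p\equiv-1\pmod{2n\cdot n!}$ and put $l=(p+1)/n$. Form a list $\varphi_0,\dots,\varphi_{l-1}$ containing all bijections $\Z_n\to\{1,\dots,n\}$ equally often. Then replace one member $\varphi$ satisfying $\varphi(0)=1$, $\varphi(1)=2$ by the bijection $i\mapsto\varphi(-i)$. Define $\tau$ on $\Z_{p+1}$ by $\tau(r+il)=\varphi_r(i)$ for $0\le r<l$, $i\in\Z_n$. Let $F=\F_{p^2}$ and let $\iota:F^\times\to\Z_{p+1}$ be an epimorphism. Its fibers are the $\F_p$-lines of $F$ with $0$ removed. The formula
\[
R_\xi(s)_{xy}=s_{\tau(\iota(\xi)+xl),\,\tau(\iota(\xi)+yl)},\qquad x,y\in\Z_n,
\]
defines a system, since $R_\xi(s)$ is conjugate to $s$ by a permutation matrix. It satisfies (R2) with $h(\xi)=\delta_{\tau(\iota(\xi))}$.

Let $x\ne y$. As $\iota(\xi)$ runs over $\Z_{p+1}$, the pair of indices on the right runs over the pairs $(\varphi_r(i),\varphi_r(i+y-x))$. Before the replacement, every ordered pair of distinct indices occurred $u=(p+1)/(n(n-1))\ge2$ times. The replacement does not change the multiplicities of the unordered pairs. Hence all off-diagonal entries are spread functions with $W=F$ and $n_c=2u$. The system is reduced, and $\Gamma$ is the complete graph on $n$ vertices.

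For $(x,y)=(0,1)$ the ordered pairs $(1,2)$ and $(2,1)$ occur $u-1$ and $u+1$ times, respectively. So Proposition~\ref{proper} applies with $s=E_{11}$ and $s'=E_{12}+E_{21}$.

Let $E$ be the extension of $F$ of degree $j\equiv1\pmod{p+1}$, and put $U=E^\times$, $\tilde h=h\circ\Nm_{E/F}$. The homomorphism $\iota\circ\Nm_{E/F}$ extends $\iota$, which gives assumption (a) of Theorem~\ref{glue}. Assumption (b) follows from Proposition~\ref{few}. Finally, $N=(p^{2j}-1)/(p^2-1)\equiv1\pmod n$, so $n$ divides $v=1+(n-1)N$. By Theorem~\ref{wilson}, (c) holds for large $j$. This proves Theorem~\ref{sharp} for $\Sym_n(\R)$.

\subsection{Spin factors}

Let $1,B_1,\dots,B_n$ be the standard basis of $\Spin_n$ and $\delta,\beta_1,\dots,\beta_n$ the dual basis. Let $Q\ge2n+2$ be a power of $2$, let $F=\F_{Q^2}(\omega)$ be a cubic extension of $\F_{Q^2}$, and $q=|F|$. We use the Sidon space of Roth, Raviv and Tamo \cite{RRT},
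\[
W=\{u+u^2\omega\mid u\in\F_{Q^2}\}.
\]
Its lines are the images of the one-dimensional $\F_Q$-subspaces of $\F_{Q^2}$. Color them using all of the colors $1,\dots,n$, and let $W_c$ be the set of non-zero elements on the lines of color $c$.

\begin{prop}\label{sidon}
If $a\ne a'$ are in $F^\times$, then $aW\cap a'W$ contains at most one non-zero element.
\end{prop}
\begin{proof}
The product of two non-zero elements $u_i+u_i^2\omega$, $i=1,2$, equals $u_1u_2(1+(u_1+u_2)\omega+u_1u_2\omega^2)$. Hence it determines the unordered pair of factors. If $aw_1=a'w_1'$ and $aw_2=a'w_2'$ are non-zero, then $w_1w_2'=w_1'w_2$ and $w_1\ne w_1'$. So $w_1=w_2$.
\end{proof}

Order $F^\times$ linearly. For $a'<a$ choose $b_{aa'}\in F$ so that $\psi(\xi b_{aa'})=-1$ for the non-zero element $\xi$ of $aW\cap a'W$, if there is one. Let $Y$ be the $\F_2$-space with basis $(e_a)_{a\in F^\times}$. Denote by $X_a(\xi)$ the $Y\times Y$ matrix whose only non-zero entries are
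\[
X_a(\xi)_{y,\,y+e_a}=\psi\Bigl(\xi\sum_{a'<a}y_{a'}b_{aa'}\Bigr),\qquad y\in Y .
\]
These matrices are real symmetric involutions, and $X_aX_{a'}=\psi(\xi b_{aa'})X_{a'}X_a$ for $a'<a$. In particular, the matrices $X_{\xi/w}(\xi)$, $w\in W\setminus\{0\}$, pairwise anticommute. Therefore
\[
R_\xi(1)=I,\qquad R_\xi(B_c)=|W_c|^{-1/2}\sum_{w\in W_c}X_{\xi/w}(\xi)
\]
defines a system. Its diagonal entries are equal to $\delta$. The entry $R_{y,y+e_a}$ is a spread function on $aW$, with the functionals $|W_c|^{-1/2}\beta_c$. So the system is reduced, $t=1$, $d=n$, and $\Gamma$ is the cube of valency $\Delta=q-1$.

Let $E$ be the extension of $F$ of degree $j$, and put $U=E^\times$, $\tilde h=\delta$. Assumptions (a) and (b) of Theorem~\ref{glue} are clear. We have $v=q^j=|E|$, which is divisible by $|Y|=2^{q-1}$ for large $j$. So (c) holds for large $j$, and we get a scheme with adjacency algebra $\cJ\cong\R\oplus\R\oplus\Spin_n$.

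It remains to show that the bijections between copies and cosets in the proof of Theorem~\ref{glue} can be chosen so that the scheme is proper. Put $r=|W_1||W_2|$, so that $r\ge(Q-1)^2>2(n+1)$, and assume that $j\ge r$. Every row of $R_\xi(B_1)R_\xi(B_2)$ has exactly $r$ non-zero entries. They are off the diagonal and equal to $\pm r^{-1/2}$. By Proposition~\ref{sidon}, a given position is occupied for at most one $\xi$. Hence, up to a common non-zero factor, the commutator $C=2\rho(B_1)\rho(B_2)$ of $\rho(B_1)$ and $\rho(B_2)$ has the entries
\begin{equation}\label{comm}
C_{(\alpha,u),(\alpha',u')}=\sum_{i=1}^{r(\alpha,\alpha')}\pm\psi_E(\xi_iu+\xi_i'u'),\qquad\alpha\ne\alpha' .
\end{equation}
Here different terms come from different copies of $\Gamma$, and $\xi_i$ lies in the coset assigned at $\alpha$ to the $i$-th of these copies. The numbers $r(\alpha,\alpha')$ do not depend on the bijections, and $\sum_{\alpha'\ne\alpha}r(\alpha,\alpha')=r|U|=r(v-1)$.

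For a matrix of $\cJ$, the sum of the entries between two distinct blocks does not depend on these blocks. For $C\circ C$ this sum is proportional to $r(\alpha,\alpha')$, by the orthogonality of characters. So if the numbers $r(\alpha,\alpha')$ are not all equal, the scheme is proper by \eqref{test}.

Otherwise they are all equal to $r$. Fix $\alpha\ne\alpha'$ and choose the bijection at $\alpha$ so that $\xi_1,\dots,\xi_r$ are linearly independent over $F$. Then \eqref{comm} takes all the values $r,r-2,\dots,-r$. Thus $C\circ C$ takes more than $r/2>n+1$ values between the blocks, while there are only $n+1$ basic relations there. Again the scheme is proper, and Theorem~\ref{sharp} is proved. \hfill$\square$

\medskip\noindent{\bf Remark.} By Theorems~\ref{main}, \ref{lower} and~\ref{sharp}, the adjacency algebras of proper symmetric Jordan schemes of rank six are exactly $\R^3\oplus\Sym_2(\R)$ and $\R^2\oplus\Spin_3$. In rank seven the algebras $\R^4\oplus\Sym_2(\R)$, $\R^3\oplus\Spin_3$ and $\R^2\oplus\Spin_4$ occur. The only other candidate is $\R\oplus\Sym_2(\R)\oplus\Sym_2(\R)$, and this is the smallest case that our results leave open.

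\section{Appendix}

The following statement is a variant of Wilson's lemma on elements with prescribed cyclotomic classes \cite{W72}.

\begin{prop}\label{planes}
Fix a prime $p$ and an integer $e>p$. Let $F$ be a sufficiently large finite field of characteristic $p$, and let $C\le F^\times$ be a subgroup of index $e$ containing $\F_p^\times$. Then the union of any $p+1$ distinct cosets of $C$ can be partitioned into sets $W\setminus\{0\}$, where $W$ is a two-dimensional $\F_p$-subspace with one line in each of the cosets.
\end{prop}
\begin{proof}
Write the cosets as $zC$ and $zz_bC$, $b\in\F_p$. Let $q=|F|$ and let $\chi$ be a character of $F^\times$ with kernel $C$. The number of $x\in F\setminus\F_p$ such that $x+b\in z_bC$ for all $b\in\F_p$ is
\[
e^{-p}\sum_{(k_b)}\ \sum_{x\in F\setminus\F_p}\chi\Bigl(\prod_b\bigl((x+b)/z_b\bigr)^{k_b}\Bigr),
\]
where each $k_b$ runs over $0,\dots,e-1$. For the zero tuple the inner sum is $q-p$. For any other tuple, $\prod_b(x+b)^{k_b}$ is a polynomial with at most $p$ distinct roots which is not an $e$-th power. By Weil's bound \cite[Theorem 5.41]{LN}, the inner sum then has absolute value at most $(p-1)\sqrt q+p$. Hence such an $x$ exists when $q$ is large.

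The subspace $W=z(\F_p+\F_px)$ has one line in each of the given cosets. When $c$ runs over a transversal of $\F_p^\times$ in $C$, the sets $cW\setminus\{0\}$ form the required partition.
\end{proof}

\end{document}
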